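# Anti-self-dual hermitian structures on generic surfaces of class VII

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Hopf surface blown up at distinct points admits an anti-self-dual hermitian structure if and only if the points do not all lie on one "unstable" elliptic curve. We also obtain such structures on every blowing-up of an Inoue–Hirzebruch or Enoki surface, and on all small deformations of these. As a consequence they exist over an open dense subset of the Kuranishi space of any surface with $b_2>0$ whose minimal model is a Hopf or Kato surface. The main step is a vanishing theorem for the obstruction space of an anti-self-dual bihermitian structure.

## 1. Introduction

Let $S$ be a compact complex surface with complex structure $J$. An *anti-self-dual hermitian structure* on $S$ is a conformal class of hermitian metrics with $W^+=0$. It is *bihermitian* if the class is also hermitian for a second complex structure $J'\ne\pm J$ inducing the same orientation. Boyer [6] showed that if $b_1(S)$ is even, such a class contains a scalar-flat Kähler metric, and that if $b_1(S)$ is odd, $S$ is of class VII. The problem is then to decide which surfaces of class VII occur. When $b_2=0$ the structure is conformally flat by the signature formula, so we assume $b_2>0$.

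LeBrun [19] gave explicit examples on certain Hopf surfaces blown up along an elliptic curve, and on parabolic Inoue surfaces. Fujiki and Pontecorvo [11] treated hyperbolic and half Inoue surfaces, and those small deformations which preserve the anti-canonical curve. Up to a double covering, all these surfaces have an anti-canonical divisor. A general deformation of them is a Hopf surface blown up at general points, and has none.

In this paper we solve the problem for the general surface. Theorem 5.2 contains the following classification.

> A Hopf surface blown up at $m\ge1$ distinct points admits an anti-self-dual hermitian structure if and only if the points do not all lie on one unstable curve.

For the Hopf surface of the contraction $(z,w)\mapsto(\beta z,\alpha w)$ with $0<|\beta|<|\alpha|<1$, the only unstable curve is $\{w=0\}$. Thus a single point off this curve suffices, and the other points are arbitrary. The theorem includes non-diagonal and secondary Hopf surfaces.

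We further show that every blowing-up of an Inoue–Hirzebruch or Enoki surface admits such structures, as does every small deformation of it, with no condition on the anti-canonical system (Theorem 5.3). It follows that existence is generic near any surface whose minimal model is a Hopf or Kato surface (Theorem 5.4). Granting the recently announced proof of the global spherical shell conjecture, this determines exactly which non-Kähler surfaces with $b_2>0$ are limits of anti-self-dual hermitian surfaces (Corollary 9.1). We do not decide every individual surface; the remaining cases are listed in Remark 9.1.

For the proof we write anti-self-duality, with $J$ fixed, as a determined elliptic system. Its obstruction space is the kernel of a conformally covariant operator. A second complex structure provides a second Kähler metric in the conformal class on the universal covering, and with respect to that metric a Bochner argument shows that the kernel is zero (Theorem 5.1). The examples of [11] and [19] can therefore be deformed and blown up freely. Theorem 5.1 was suggested by the Hodge-theoretic argument on twistor spaces in [11, §8], together with [9]. Blowing up anti-self-dual hermitian surfaces was studied by Kim and Pontecorvo [15], using the twistor method of [8]. Our gluing follows instead the analytic scheme of [3] and [27]. The balancing condition in Section 7 is analogous to those found in the Kähler case in [20] and [4].

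Section 2 sets up the equation. Section 3 recalls the surfaces and LeBrun's construction, and Section 4 treats deformations and blowing-ups. The main theorems are stated in Section 5 and proved in Section 6, except for two parts of Theorem 5.2 which occupy Sections 7 and 8. Section 9 draws some consequences.

## 2. Preliminaries

**Notation.** We denote by $\tilde S$ the universal covering of $S$. For a hermitian metric with fundamental form $\omega$ we have $\Lambda^+=\mathbf R\omega\oplus\mathrm{Re}\,\Lambda^{2,0}$, and $\Lambda^-$ consists of the primitive real $(1,1)$-forms. We write $\delta=d^*$, $\Delta=d\delta+\delta d$ and $d^c=Jd$, so that $dd^c=2i\partial\bar\partial$. The Lee form $\theta$ is defined by $d\omega=\theta\wedge\omega$.

A surface of class VII has $b_1=1$, $b^+=0$ and $c_1^2=-b_2$. We often use that on a compact four-manifold an exact 2-form which is self-dual or anti-self-dual is zero.

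**The Kähler gauge.** By [6], an anti-self-dual hermitian metric on $S$ has closed Lee form. Its conformal class on $\tilde S$ therefore contains a scalar-flat Kähler metric $g$ with $\gamma^*g=\chi(\gamma)g$ for a character $\chi:\pi_1(S)\to\mathbf R_{>0}$. We call $g$ the *Kähler gauge*. If $b_1$ is odd then $\chi\ne1$.

A tensor on $\tilde S$ has *weight* $k$ if each $\gamma^*$ multiplies it by $\chi(\gamma)^k$. The existence of a Gauduchon metric $ug$ [12] means that there is a positive $g$-harmonic function $u$ of weight $-1$.

The Ricci form $\rho$ of $g$ is anti-self-dual, and the following facts are standard (cf. [5, Ch. 1, 2]).

- **(K1)** On $\Lambda^+$ we have $2d^+\delta=\Delta=\nabla^*\nabla$. In particular $\Delta$ preserves types.
- **(K2)** If $\varphi$ is a holomorphic section of a power of the canonical bundle, then $\nabla^*\nabla\varphi=0$ and $\log|\varphi|$ is subharmonic.
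- **(K3)** Let $f$ be a real function and $(\nabla^2f)''$ the $J$-anti-invariant part of its Hessian. Then $\Delta^2f+2\langle dd^cf,\rho\rangle=2\delta\delta(\nabla^2f)''$. If $(\nabla^2f)''=0$, then $d\Delta f=2\mathrm{Ric}(\nabla f)$.

**The equation.** Let $\rho^C(\omega)$ be the Chern–Ricci form of a hermitian metric, and put
$$\rho^B(\omega)=\rho^C(\omega)+dJ\theta .$$
This is the Ricci form of the Bismut connection (cf. [2]). Replacing $\omega$ by $e^h\omega$ adds $-dd^ch$ to the first term and $dd^ch$ to the second, so $\rho^B$ is conformally invariant.

**Lemma 2.1.** *A hermitian metric on a compact surface is anti-self-dual if and only if $(\rho^B)^+=0$.*

*Proof.* We always have $d\theta\wedge\omega=0$ and $(\rho^B)^{2,0}=-i(d\theta)^{2,0}$. Hence $(\rho^B)^+=0$ makes $d\theta$ anti-self-dual, and so zero. Thus either condition implies $d\theta=0$. In that case $\rho^B$ is the Ricci form of the local Kähler metrics, and both conditions say that these are scalar-flat. q.e.d.

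A hermitian conformal class near $[\omega]$ has a unique representative $\omega+\eta$ with $\eta\in\Omega^-$. Writing $\rho'=\rho^B(\omega+\eta)$, we set
$$\mathcal F_\omega(\eta)=\rho'^{\,2,0}+\rho'^{\,0,2}+\frac{\rho'\wedge(\omega+\eta)}{\omega^2}\,\omega\ \in\Omega^+ .$$
This is a quasilinear operator of second order, whose zeros are the anti-self-dual classes. It satisfies $\mathcal F_{e^h\omega}(e^h\eta)=\mathcal F_\omega(\eta)$. Let $L_\omega$ be its linearization at $\eta=0$.

Suppose that $\omega$ is scalar-flat Kähler. In a primitive direction $\eta$ the form $\rho^C$ is stationary, and $d\eta=\dot\theta\wedge\omega$ gives $J\dot\theta=\delta\eta$. Hence
$$L_\omega\eta=d^+\delta\eta-\tfrac12\langle\rho,\eta\rangle\,\omega. \tag{2.1}$$
For any $\omega$ the principal part of $L_\omega$ is $d^+\delta:\Omega^-\to\Omega^+$, which is elliptic. On a compact manifold the kernel and cokernel of $d^+\delta$ are the harmonic forms, so $L_\omega$ has index $b^--b^+$.

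**The obstruction space.** On an oriented Riemannian four-manifold define $B_g:\Omega^+\to\Omega^-$ by
$$B_gU=d^-\delta U-\tfrac12\mathrm{Ric}_0\cdot U,\qquad (T\cdot U)(X,Y)=U(TX,Y)+U(X,TY).$$
If $g$ is scalar-flat Kähler, then $B_g$ is the formal adjoint of (2.1). For $\varsigma\in\mathrm{Re}\,\Omega^{2,0}$ we then have
$$B_g(f\omega+\varsigma)=d^-\delta\varsigma-f\rho-(dd^cf)^- . \tag{2.2}$$
Moreover (2.1) is itself $B_g$ for the opposite orientation. The next lemma is due to Branson [7].

**Lemma 2.2.** *For a positive function $v$ we have $B_{v^{-2}g}(v^{-1}U)=vB_gU$.*

*Proof.* The codifferential of $v^{-1}U$ for $v^{-2}g$ is $v\,\delta U+\iota_{\nabla v}U$. Since $U$ is self-dual,
$$(dv\wedge\delta U)^-=(\iota_{\nabla v}dU)^-,\qquad (\mathcal L_{\nabla v}U)^-=(\nabla^2v)_0\cdot U.$$
So applying $d^-$ gives $v\,d^-\delta U+(\nabla^2v)_0\cdot U$. The last term is cancelled by the change of $\mathrm{Ric}_0$, which is $2v^{-1}(\nabla^2v)_0$. q.e.d.

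*Definition.* An anti-self-dual hermitian structure on $S$ is *regular* if $L_\omega$ is surjective.

Pair $L_\omega\eta$ with a self-dual form $U$ on $S$ by $\int_S L_\omega\eta\wedge U$. We see that regularity is equivalent to the following condition:
$$\text{in the Kähler gauge, } B_gU=0 \text{ has no nonzero solution of weight } 0. \tag{2.3}$$
In particular, a structure is regular if its pull-back to a finite unramified covering is regular.

## 3. Hopf surfaces and Kato surfaces

**Hopf surfaces.** Let $H=(\mathbf C^2-0)/\Gamma$ be a Hopf surface. By [17] and [13], $\Gamma$ contains a contraction which generates a central subgroup of finite index, and in suitable coordinates one of the following holds.

**(A)** Each $\gamma\in\Gamma$ has the form
$$\gamma(z,w)=(\beta_\gamma z+\tau_\gamma w^k,\ \alpha_\gamma w),\qquad |\beta_\gamma|=|\alpha_\gamma|^c, \tag{3.1}$$
with a fixed $c\ge1$. Either all $\tau_\gamma$ vanish (the diagonal case), or $c=k$ and $\beta_\gamma=\alpha_\gamma^k$.

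**(B)** $\Gamma$ is an irreducible subgroup of $\mathbf R_{>0}\cdot U(2)$. In this case we put $c=1$.

*Definition.* If $c>1$, the *unstable curve* of $H$ is the image of $\{w=0\}$. If $c=1$, then $\Gamma$ is linear, and the *unstable curves* are the images of the $\Gamma$-invariant lines.

Thus $H$ has at most two unstable curves, unless $\Gamma$ consists of scalars. Any given unstable curve is $\{w=0\}$ in some coordinates as in (A).

**Kato surfaces.** These are the minimal surfaces with $b_2>0$ which contain a global spherical shell. They divide into Enoki surfaces, Inoue–Hirzebruch (that is, hyperbolic or half Inoue) surfaces, and intermediate surfaces.

By [14], the surfaces containing a global spherical shell are those whose minimal model is a primary Hopf surface or a Kato surface. This class is stable under small deformations. Each member with $b_2>0$ has arbitrarily small deformations which are blown-up Hopf surfaces.

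Enoki surfaces form holomorphic families $S_{m,\alpha,t}$, $t\in\mathbf C^m$. Here $S_{m,\alpha,0}$ is a parabolic Inoue surface, and $S_{m,\alpha,t}\cong S_{m,\alpha,st}$ for $s\in\mathbf C^*$ [10].

**LeBrun's construction.** The metrics in the next lemma are those of [19]. We include the argument in order to identify the complex surfaces.

**Lemma 3.1.** *The following surfaces admit anti-self-dual bihermitian structures:*

*a) the blowing-up at the image of $(0,1)$ of a diagonal Hopf surface with $c>1$;*

*b) every parabolic Inoue surface.*

*Proof.* Let $\mathcal H=\{(w,q):q>0\}$, with the hyperbolic metric $h=q^{-2}(|dw|^2+dq^2)$. For a pole $(w_0,q_0)$ put
$$A=|w-w_0|^2+q^2+q_0^2,\qquad R=(A^2-4q^2q_0^2)^{1/2},$$
$$G=\tfrac12\Big(\frac AR-1\Big),\qquad v=\log\Big(1-\frac{2q_0^2}{A+R}\Big).$$
Then $G$ is the Green function $(e^{2\,\mathrm{dist}}-1)^{-1}$. The function $v$ equals $-\infty$ on the vertical segment below the pole. Elsewhere it satisfies
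$$qv_q=2G,\qquad 4v_{w\bar w}+v_{qq}+q^{-1}v_q=0. \tag{3.2}$$

Let a discrete cocompact subgroup of $\mathbf C^*$ act on $\mathcal H$ by $(w,q)\mapsto(\alpha w,|\alpha|q)$. Take finitely many orbits as poles. Then $V=1+\sum G$ converges. Let $\vartheta$ be a connection form of curvature $*dV$ on a circle bundle over the complement of the poles.

By [18, 19], after adding a point over each pole and a copy of $\mathbf C^*$ at $q=0$, the metric
$$g=q^2(Vh+V^{-1}\vartheta^2)$$
extends to a scalar-flat Kähler metric on a simply connected complex surface $Y$. The forms $dw$ and $V\,dq/q+i\vartheta$ are of type $(1,0)$. Each $\alpha$ lifts to a holomorphic homothety of $Y$, uniquely up to the circle action.

Apply the same construction after the orientation-preserving isometry $(w,q)\mapsto(\bar w,q)/(|w|^2+q^2)$. This shows that $(|w|^2+q^2)^{-2}g$ is Kähler for a second complex structure on $Y$, which is also preserved by the lifts. So the quotients of $Y$ below are anti-self-dual bihermitian.

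a) The map $\gamma\mapsto\alpha_\gamma$ embeds $\Gamma$ in $\mathbf C^*$. Take as poles the points $(\alpha_\gamma,b|\alpha_\gamma|)$, where $b>0$, and put
$$\phi=\sum_{|\alpha_\gamma|\le1}v_\gamma+\sum_{|\alpha_\gamma|>1}\big(v_\gamma+\log(1+b^2)\big).$$
Both series converge geometrically. By (3.2), away from the segments we may write $\vartheta=d\psi-\mathrm{Im}(\phi_w\,dw)$, where $\psi$ is an angular coordinate on the fibres. Then $z=qe^{\phi/2+i\psi}$ is holomorphic.

We have $q\,\partial_q\log|z|=V\ge1$. Hence $|z|$ increases from $0$ to $\infty$ along each vertical line, with the segment removed if there is one. So $(z,w)$ contracts the sphere over each segment to a point $(0,\alpha_\gamma)$ and is biholomorphic elsewhere. Thus $Y$ is the blowing-up of $\mathbf C^2-0$ at these points.

Let $l$ be the order of the kernel of $\gamma\mapsto|\alpha_\gamma|$. Choose $\gamma_0$ so that $|\alpha_{\gamma_0}|<1$ generates the image of this homomorphism. Then $\phi\circ\gamma_0=\phi-l\log(1+b^2)$, and $\phi$ is invariant under the kernel. Choose $b$ so that
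$$|\alpha_{\gamma_0}|^2(1+b^2)^{-l}=|\alpha_{\gamma_0}|^{2c},$$
which is possible because $c>1$. The lifts of $\gamma$ are then exactly the maps $(z,w)\mapsto(\beta z,\alpha_\gamma w)$ with $|\beta|=|\alpha_\gamma|^c$. They include the given action of $\Gamma$.

b) Let $0<|\alpha|<1$. Take the poles $(0,|\alpha|^{j/m})$, $j\in\mathbf Z$, and divide $Y$ by a lift of $\alpha$. The quotient is of class VII with $b_2=m$. It contains the elliptic curve $\mathbf C^*/\alpha$ and a cycle of $m$ rational curves.

The function $w$ is constant on any compact curve of $Y$. So the only such curves are the $(-2)$-curves over the axis, and the quotient is minimal. It is therefore a parabolic Inoue surface. Such a surface is determined by $m$ and the covering $\mathbf C^*\to\mathbf C^*/\alpha$ [11, Lemma 3.6], so all of them are obtained. q.e.d.

## 4. Deformations and blowing-ups

**Deformations.**

**Proposition 4.1.** *Suppose that $S$ has a regular structure. Then so does every sufficiently small deformation of $S$. The anti-self-dual hermitian classes on $S$ near the given one form a manifold of dimension $b^--b^+$.*

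*Proof.* Regard the deformation as a family $J_t$ on a fixed manifold. Choose $J_t$-hermitian forms $\omega_t$ converging to $\omega$, and identify the bundles $\Lambda^\pm$ by projection. Apply the implicit function theorem to $\mathcal F_{\omega_t}:C^{2,1/2}\to C^{0,1/2}$. The solutions are smooth by elliptic regularity, and surjectivity of the linearization is an open condition. q.e.d.

**Blowing-ups.** Let $\omega$ be anti-self-dual, and let $p_1,\dots,p_n$ be distinct points. Near each $p_i$ choose the conformal factor so that $\omega$ is Kähler. Choose holomorphic coordinates $x$ there with $\omega=\omega_0+O(|x|)$, where $\omega_0=i\partial\bar\partial|x|^2$.

Let $\zeta$ be a fixed cut-off function equal to one near $x=0$, and let $a_i>0$. For small $\varepsilon$,
$$\omega_\varepsilon=\omega+\varepsilon^2\sum_i a_i\, i\partial\bar\partial(\zeta\log|x|^2) \tag{4.1}$$
is a hermitian form on the blowing-up at the $p_i$.

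Let $r=(|x|^2+\varepsilon^2)^{1/2}$ near the exceptional curves, and let $r$ be comparable to one elsewhere. On balls of radius comparable to $r$ we use scale-invariant Hölder norms. For $\eta\in\Omega^-$ let $\|\eta\|$ be the supremum of $r$ times the local $C^{2,1/2}$ norm. For $\varphi\in\Omega^+$ let $\|\varphi\|$ be the supremum of $r^3$ times the local $C^{0,1/2}$ norm.

Suppose we are given a complement $\mathcal E$ to the image of $L_\omega$, consisting of smooth forms supported away from the coordinate balls. In the regular case $\mathcal E=0$.

**Lemma 4.2.** *1) For small $\varepsilon$ there are $\eta\in\Omega^-$ and $e\in\mathcal E$ with*
$$\mathcal F_{\omega_\varepsilon}(\eta)=e,\qquad \|\eta\|+|e|\le C\varepsilon^2 .$$
*The image of the linearization at $\eta$, together with $\mathcal E$, spans $\Omega^+$.*

*2) The same holds if $(J,\omega)$ is first modified by $O(\varepsilon^2)$ in $C^\infty$ outside the coordinate balls.*

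*3) Suppose that the metric, the coordinates and the $a_i$ depend smoothly on a parameter $y$, the complex structure and the points being fixed. Then for $y$ in a neighbourhood of a given value, independent of $\varepsilon$, the pair $(\eta,e)$ can be chosen smooth in $y$, with first derivatives $O(\varepsilon^2)$.*

*Proof.* Let $\omega_B=i\partial\bar\partial(|x|^2+\varepsilon^2a_i\log|x|^2)$ be the Burns metric, which is scalar-flat. We have
$$\omega_\varepsilon-\omega_B=O(r)\ \text{ near the exceptional curves},\qquad \omega_\varepsilon-\omega=O(\varepsilon^2r^{-2})\ \text{ for } |x|\ge\varepsilon. \tag{4.2}$$
Here each derivative costs a factor $r^{-1}$.

Near $p_i$ we have $\omega_\varepsilon=\omega+\omega_B-\omega_0$, and the three forms on the right are anti-self-dual. So for $|x|\ge\varepsilon$ only mixed terms survive in $\mathcal F_{\omega_\varepsilon}(0)$, and they are $O(r\cdot\varepsilon^2r^{-2}\cdot r^{-2})$. For $|x|\le\varepsilon$ the first estimate in (4.2) gives $O(\varepsilon^{-1})$. Thus
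$$\|\mathcal F_{\omega_\varepsilon}(0)\|\le C\varepsilon^2. \tag{4.3}$$
Put $\mathcal N(\eta)=\mathcal F_{\omega_\varepsilon}(\eta)-\mathcal F_{\omega_\varepsilon}(0)-L_{\omega_\varepsilon}\eta$. Since $r\ge\varepsilon$, for $\|\eta\|,\|\eta'\|\ll\varepsilon$ we have
$$\|\mathcal N(\eta)-\mathcal N(\eta')\|\le C\varepsilon^{-1}(\|\eta\|+\|\eta'\|)\,\|\eta-\eta'\|. \tag{4.4}$$

We next construct a right inverse of $(\eta,e)\mapsto L_{\omega_\varepsilon}\eta-e$ which is bounded uniformly in $\varepsilon$. There are two models.

On $S-\{p_i\}$, a form which is $O(|x|^{-3})$ is integrable. The Green kernel of $L_\omega$ is $O(\mathrm{dist}^{-2})$, so it takes such a form to one which is $O(|x|^{-1})$. With the Schauder estimates this gives a bounded right inverse of $(\eta,e)\mapsto L_\omega\eta-e$.

The Burns metric is conformal to the Fubini–Study metric on $\overline{\mathbf P}^2$ minus a point. By Lemma 2.2, $L_{\omega_B}$ becomes $d^+\delta$, which is surjective because $b^+=0$. The decay rates $|x|^{-1}$ and $|x|^{-3}$ at infinity become $\mathrm{dist}^{-1}$ and $\mathrm{dist}^{-3}$ at the added point. So the previous argument gives a bounded right inverse of $L_{\omega_B}$. By scaling, its norm is independent of $\varepsilon$.

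Now write a given $\varphi$ as $\varphi_1+\varphi_2$, with $\varphi_1$ supported in $|x|\ge\varepsilon^{1/2}$ and $\varphi_2$ in $|x|\le2\varepsilon^{1/2}$. Apply the two model inverses. Multiply the results by cut-off functions of $\log|x|/\log\varepsilon$ which equal one on these supports and vanish for $|x|\le\varepsilon^{3/4}$ and $|x|\ge\varepsilon^{1/4}$ respectively.

The commutators with the cut-off functions have norm $O(|\log\varepsilon|^{-1})$. By (4.2), replacing the model operators by $L_{\omega_\varepsilon}$ costs $O(\varepsilon^{1/4})$. A Neumann series now gives the required right inverse.

By (4.3) and (4.4), the contraction principle yields a solution in the range of this right inverse, with $\|\eta\|+|e|\le C\varepsilon^2$. It is smooth by elliptic regularity. By (4.4) the linearization at $\eta$ differs from $L_{\omega_\varepsilon}$ by $O(\varepsilon)$. This proves 1).

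The modification in 2) affects none of the estimates.

For 3), the $y$-derivatives of $\omega_\varepsilon$ are bounded in the scale-invariant norms. Moreover (4.2)–(4.4) persist after differentiation in $y$, since the models are anti-self-dual for every $y$. We may therefore use the range of one right inverse for all nearby $y$, and differentiate the fixed point equation. q.e.d.

Taking $\mathcal E=0$ and repeating, we obtain:

**Proposition 4.3.** *If $S$ has a regular structure, then so does every surface obtained from $S$ by a finite succession of blowing-ups at arbitrary points.*

## 5. Statement of main theorems

**Theorem 5.1.** *Let $S$ be a surface with $b_1$ odd and $b_2>0$. Then every anti-self-dual bihermitian structure on $S$ is regular.*

**Theorem 5.2.** *Let $S\to H$ be a composition of $m\ge1$ blowing-ups of a Hopf surface $H$. Let $P\subset H$ be the finite set over which it is not an isomorphism.*

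*1) If $P$ is not contained in an unstable curve, then $S$ admits a regular anti-self-dual hermitian structure.*

*2) If $P$ is contained in an unstable curve and consists of $m$ distinct points, then $S$ admits no anti-self-dual hermitian structure.*

**Theorem 5.3.** *Let $S$ be a surface whose minimal model is an Inoue–Hirzebruch surface or an Enoki surface. Then $S$, and every sufficiently small deformation of $S$, admits a regular anti-self-dual hermitian structure.*

**Theorem 5.4.** *Let $S$ be a surface with $b_2>0$ whose minimal model is a Hopf surface or a Kato surface. Then in a sufficiently small Kuranishi space $T$ of $S$, the points $t$ for which $S_t$ admits a regular anti-self-dual hermitian structure form an open dense subset.*

By Proposition 4.1, each of these regular structures lies in a smooth family of real dimension $b_2$ on the same complex surface. Members of the family may be related by automorphisms.

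## 6. Proof of theorems

*Proof of Theorem 5.1.* The structure is not hyperhermitian, since $c_1^2\ne0$. Hence some metric $g_0$ in the class has Lee forms $\theta$ and $-\theta$ for the two complex structures ([25, Prop. 3.5]; see also [11, §10]). Write $\theta=dh$ on $\tilde S$. The two Kähler gauges are then $e^{-h}g_0$ for $J$ and $e^{h}g_0$ for $J'$.

Let $U_0$ be a solution of weight $0$ as in (2.3), for the first gauge. By Lemma 2.2, $U=e^hU_0$ satisfies $BU=0$ in the second gauge.

*From now on we work only with $J'$ and $g=e^hg_0$*, and $\omega,\rho,d^c$ and weights refer to them. The point is that $U$ now has the same weight as $\omega$. Write
$$U=f\omega+\varsigma,\qquad \varsigma\in\mathrm{Re}\,\Omega^{2,0},$$
and put
$$a=\delta\varsigma,\qquad \beta=f\rho+(dd^cf)^-=f\rho+dd^cf+\tfrac12(\Delta f)\,\omega .$$
Then $f$, $a$ and $\beta$ have weight $0$, so they descend to the compact manifold. By (2.2) the equation reads $d^-a=\beta$.

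*Step 1: the Hessian of $f$ is $J'$-invariant.* By (K1) we have $\langle da,\omega\rangle=0$. Hence $\beta=(da)^{1,1}$, and
$$0=dd^c\beta=-\tfrac12\big(\Delta^2f+2\langle dd^cf,\rho\rangle\big)\,dv_g .$$
Multiply by $f$ and use (K3). In dimension four the resulting density, and the forms arising in the integration by parts, have weight $0$. Integration over the compact manifold gives $(\nabla^2f)''=0$.

*Step 2: $\beta=0$ and $da=0$.* Since $\rho$ is primitive, $df\wedge\rho=-\mathrm{Ric}(\nabla f)\wedge\omega$. So by (K3),
$$d\beta=df\wedge\rho+\tfrac12\,d\Delta f\wedge\omega=0 .$$
Therefore $d^+a=da-\beta$ is a closed self-dual form. It vanishes because $b^+=0$. Then $\beta=da$ is exact and anti-self-dual, so it vanishes too.

*Step 3: $f=0$.* Steps 1 and 2 give
$$\nabla^2f=-\tfrac14(\Delta f)g-\tfrac12f\,\mathrm{Ric}.$$
Together with $d\Delta f=2\mathrm{Ric}(\nabla f)$, this shows that $|\nabla f|^2+\frac12f\Delta f$ is constant. This function has weight $-1$, so it is zero. Hence
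$$\Delta(f^2)=-6|\nabla f|^2\le0,$$
and $f$ is constant by the maximum principle. Now $f\rho=\beta=0$. We have $\rho\not\equiv0$ because $c_1^2=-b_2\ne0$, so $f=0$.

*Step 4: $\varsigma=0$.* By (K1), $\nabla^*\nabla\varsigma=2d^+a=0$. The function $|\varsigma|^2$ is thus subharmonic and of weight $0$. It is therefore constant, and $\varsigma$ is parallel. Since $\rho\not\equiv0$, we get $\varsigma=0$.

Thus $U_0=0$, and (2.3) holds. q.e.d.

*Proof of Theorem 5.3.* A hyperbolic Inoue surface has an anti-self-dual bihermitian structure by [11, Theorem 7.5]. A half Inoue surface has an anti-self-dual hermitian structure which becomes bihermitian on the double covering [11, Theorem 9.4]. By Theorem 5.1 and (2.3), both are regular.

A parabolic Inoue surface has a regular structure by Lemma 3.1 and Theorem 5.1. Since $S_{m,\alpha,t}\cong S_{m,\alpha,st}$ for arbitrarily small $s\neq0$, Proposition 4.1 gives one on every Enoki surface. Now apply Propositions 4.3 and 4.1. q.e.d.

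*Proof of Theorem 5.2, 1) when $c>1$.* There is a point $p\in P$ with $w\ne0$, and we may assume that $p=(z_0,1)$. The surface $S$ is obtained from the blowing-up of $H$ at $p$ by further blowing-ups. By Proposition 4.3 it suffices to treat the blowing-up at $p$.

For $t\in\mathbf C$ let $\Gamma_t$ be the group (3.1) with $\tau_\gamma$ replaced by $t\tau_\gamma$. Let $S_t$ be the blowing-up of $(\mathbf C^2-0)/\Gamma_t$ at $(tz_0,1)$. This is a holomorphic family. For $t\ne0$ the map $(z,w)\mapsto(tz,w)$ induces an isomorphism $S_1\cong S_t$.

The fibre $S_0$ is the surface of Lemma 3.1 a), so it has a regular structure by Theorem 5.1. By Proposition 4.1, so does $S_t$ for small $t$, and hence so does $S_1$. q.e.d.

The case $c=1$ is treated in Section 7, and part 2) in Section 8.

*Proof of Theorem 5.4.* Openness follows from Proposition 4.1.

Shrink $T$ so that the Kuranishi family is complete at every point, and so that every fibre again satisfies the hypothesis of the theorem. The latter is possible by [14] in the Kato case. In the Hopf case it follows from the stability of exceptional curves [16] and of Hopf surfaces [17].

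It then suffices to show that any such surface has arbitrarily small deformations with a regular structure. By [14] we may assume that it is a blown-up Hopf surface.

If $\Gamma$ consists of scalars $\alpha$, deform it to the group of maps $(z,w)\mapsto(\alpha|\alpha|^sz,\alpha w)$ with small $s>0$, carrying the blowing-ups along. We may thus assume that there are at most two unstable curves. Move the centre of the last blowing-up to a nearby point which does not lie over them. Then Theorem 5.2, 1) applies. q.e.d.

## 7. Hopf surfaces with eigenvalues of equal modulus

In this section we prove Theorem 5.2, 1) when $c=1$. If $\Gamma$ is diagonal or of type (B), put $\Gamma_0=\Gamma$. Otherwise
$$\Gamma=\Gamma_\tau=\{\alpha(I+\tau\log|\alpha|\,N):\alpha\in\Gamma_0\},\qquad N(z,w)=(w,0),$$
for a group $\Gamma_0$ of scalars and some $\tau\ne0$. In all cases the flat metric defines an anti-self-dual hermitian structure on $(\mathbf C^2-0)/\Gamma_0$.

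**Lemma 7.1.** *The solutions of (2.3) for this structure are forms $U_A$, depending linearly and bijectively on a trace-free hermitian form $A$ which is invariant under the unitary part of $\Gamma_0$. They satisfy*
$$\langle U_A,\omega\rangle=f_A:=A(x)/|x|^4 .$$

*Proof.* Let $\iota(x)=x/|x|^2$. A solution $U$ of weight $0$ is $O(|x|^{-2})$. By Lemma 2.2, $\xi=|x|^2\iota^*U$ is then a bounded anti-self-dual form on $\mathbf R^4-0$ with $d^+\delta\xi=0$.

This is an elliptic system with constant coefficients. Hence $\xi$ extends across the origin and is constant. Conversely, a constant $\xi$ gives the solution $|x|^2\iota^*\xi$, which is invariant under dilations.

Identify $\xi$ with the trace-free hermitian form $\xi(x,Jx)$. Since $d\iota$ is $|x|^{-2}$ times the reflection in $x^\perp$, the inner product of $|x|^2\iota^*\xi$ with $\omega$ is a nonzero constant times $\xi(x,Jx)/|x|^4$. q.e.d.

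In case (B) there is no nonzero $A$, by Schur's lemma. The flat structure is then regular, and Proposition 4.3 finishes the proof.

In case (A), by Proposition 4.3 it suffices to blow up one or two points of $P$. After a linear change of coordinates, the hypothesis on $P$ allows us to choose them as in the following table. The table also specifies a flat Kähler potential $Q$ and constants $a_i$, depending on a parameter $y$. Here $a>0$ and $s\in\mathbf C$.

| Case | $\Gamma$ | Points | $Q$ | $a_i$ | $y$ |
|---|---|---|---|---|---|
| 1 | diagonal, not scalar | $(1,1)$ | $a^2\lvert z\rvert^2+\lvert w\rvert^2$ | $1$ | $a$ |
| 2 | diagonal, not scalar | $(1,0),(0,1)$ | $\lvert z\rvert^2+\lvert w\rvert^2$ | $a,1$ | $a$ |
| 3 | scalar | $(1,0),(0,1)$ | $\lvert z+sw\rvert^2+\lvert w\rvert^2$ | $a,1$ | $(a,s)$ |
| 4 | $\Gamma_\tau$ | $(0,1)$ | $\lvert z+sw\rvert^2+\lvert w\rvert^2$ | $a$ | $(a,s)$ |

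In Case 4, rescaling $z$ shows that the blown-up surface does not depend on $\tau\ne0$. We take $\tau=\varepsilon^2$. Choose a smooth function $t$ with $t(\alpha x)=t(x)+\log|\alpha|$ which vanishes on a ball about the chosen point. Then
$$\Psi(x)=(I+\tau t(x)N)x$$
induces a diffeomorphism from the quotient by $\Gamma_0$ to the quotient by $\Gamma_\tau$. We pull back the complex structure by $\Psi$, and keep $Q$ as the Kähler potential. This is a modification as in Lemma 4.2, 2).

Let $\mathcal E$ consist of the forms $U_A$ multiplied by a fixed non-negative bump function supported away from the coordinate balls. Since the $U_A$ are real analytic, this is a complement to the image of $L_\omega$. Lemma 4.2 gives $\eta(y)$ and $e(y)$ with $\mathcal F_{\omega_\varepsilon}(\eta)=e$.

**Lemma 7.2.** *Use the coordinates $(az,w)$, $(z,w)$ or $(z+sw,w)$ in which $Q=|x|^2$. Then, in the $C^1$ topology with respect to $y$,*
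$$\varepsilon^{-2}\int e(y)\wedge U_A\ \longrightarrow\ c_1\sum_i a_i\frac{A(p_i)}{|p_i|^4}+c_2\int_{S^3}A\cdot\mathrm{Re}(z\bar w).$$
*Here $c_1\ne0$ is a real constant, $c_2=0$ in Cases 1–3, and $c_2$ is a nonzero real constant in Case 4.*

*Proof.* Let $\zeta_\varepsilon$ vanish within distance $\varepsilon^{1/2}$ of the points and equal one beyond distance $2\varepsilon^{1/2}$. Pair the equation
$$e=\mathcal F_{\omega_\varepsilon}(0)+L_\omega\eta+(L_{\omega_\varepsilon}-L_\omega)\eta+\mathcal N(\eta)$$
with $\zeta_\varepsilon U_A$, where $\omega$ is the flat structure. Recall that $\eta=O(\varepsilon^2r^{-1})$.

- Since $BU_A=0$, integration by parts in the second term leaves only derivatives of $\zeta_\varepsilon$. It contributes $O(\varepsilon^{5/2})$.
- The third term is $O(\varepsilon^4r^{-5})$, and contributes $O(\varepsilon^{7/2})$.
- The fourth term is $O(\varepsilon^4r^{-4})$, and contributes $O(\varepsilon^4|\log\varepsilon|)$.

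By Lemma 4.2, 3) the same bounds hold after differentiating in $y$.

It remains to compute the first term. The form $\omega_\varepsilon$ is conformal to a Kähler form on the covering, and equals the Burns metric near the exceptional curves. In the Kähler gauge, $\mathcal F_{\omega_\varepsilon}(0)$ is a quarter of the scalar curvature times the Kähler form.

A change $\phi$ of the flat potential produces the scalar curvature $-\frac12\Delta^2\phi$ to first order. We have $\Delta^2f_A=0$, and $\Delta^2\log|x|^2$ is a nonzero multiple of the Dirac measure. Hence the integral of $f_A\,\Delta^2(\zeta\log|x-p_i|^2)$ over the cut-off annulus is a fixed nonzero multiple of $f_A(p_i)$. This gives the sum.

In Case 4 the potential in holomorphic coordinates is
$$Q\circ\Psi^{-1}=Q-2\tau t\,\mathrm{Re}(z\bar w)+O(\tau^2).$$
The function $(t-\log|x|)\,\mathrm{Re}(z\bar w)$ has weight one, so it contributes nothing, by integration by parts. Finally, $\Delta^2(\log|x|\cdot\mathrm{Re}(z\bar w))$ is a nonzero multiple of $|x|^{-4}\mathrm{Re}(z\bar w)$. This gives the last term. q.e.d.

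Identify the dual of the space of trace-free hermitian forms with $\mathbf R\oplus\mathbf C$, so that $A\mapsto A(p)/|p|^4$ becomes
$$\mu(z,w)=\frac{(|z|^2-|w|^2,\ 2z\bar w)}{(|z|^2+|w|^2)^2}.$$
In Cases 1 and 2 only the first component occurs. After division by $c_1$, the limit in Lemma 7.2 is, in the four cases,
$$\frac{a^2-1}{(a^2+1)^2},\qquad a-1,\qquad (a,0)+\mu(s,1),\qquad a\,\mu(s,1)+(0,c'),$$
where $c'$ is a nonzero real number.

Each of these maps has a nondegenerate zero. It is $a=1$ in Cases 1 and 2, and $(a,s)=(1,0)$ in Case 3. In Case 4 it is $(a,s)=(2|c'|,-\mathrm{sgn}\,c')$; here we use that $(a,s)\mapsto a\mu(s,1)$ is a local diffeomorphism, its direction being given by stereographic projection.

We apply the construction for $y$ near this zero. For small $\varepsilon$ the map $y\mapsto e(y)$ then has a nondegenerate zero, at which $\omega_\varepsilon+\eta$ is anti-self-dual.

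The parameter $y$ changes only the metric and not the complex surface. So differentiating in $y$ shows that the image of the linearization at this solution contains $\mathcal E$. By Lemma 4.2, 1) the structure is regular. This completes the proof of Theorem 5.2, 1).

## 8. The obstruction along an unstable curve

Take coordinates (3.1) in which the unstable curve is $\{w=0\}$. The bivector
$$\sigma=w\,\partial_z\wedge\partial_w$$
vanishes along this curve. It therefore lifts holomorphically to the blowing-up at distinct points of the curve. So Theorem 5.2, 2) is a special case of the following.

**Proposition 8.1.** *Let $S\to H$ be a nontrivial composition of blowing-ups such that $\sigma$ lifts to a holomorphic bivector on $\tilde S$. Then $S$ admits no anti-self-dual hermitian structure.*

*Proof.* Suppose that there is one, and work in the Kähler gauge. Passing to a finite covering, we may assume that $\Gamma$ is generated by a contraction
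$$F(z,w)=(\beta z+\tau w^k,\alpha w),\qquad |\beta|\le|\alpha|<1.$$
Put $\kappa=\chi(F)\ne1$. The positive harmonic function $u$ satisfies $u\circ F=\kappa^{-1}u$.

*Step 1: inequalities for $\kappa$.* Let $\varphi\not\equiv0$ be a holomorphic section of a power of the canonical bundle, with $|\varphi|\circ F=\kappa^t|\varphi|$. We claim that $t>0$ if $\varphi$ has a zero.

Indeed, $\log|\varphi|+t\log u$ is $F$-invariant. If $t\le0$ it is subharmonic by (K2), hence constant, and so $\varphi$ has no zero.

Apply this to $w$, to $dz\wedge dw$ (which vanishes on the exceptional curves), and to $\sigma$. We obtain in turn
$$\kappa<1,\qquad |\alpha\beta|<\kappa,\qquad \kappa<|\beta| .$$
Thus $\nu=\kappa/\beta$ satisfies
$$|\alpha|<|\nu|<1,\qquad \kappa<|\nu| . \tag{8.1}$$

*Step 2: a vanishing statement.* Consider the elliptic complex
$$\Omega^0\xrightarrow{\ d\ }\Omega^1\xrightarrow{\ d^+}\Omega^+$$
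of complex forms on $\tilde S$ which $F^*$ multiplies by $\nu$. Its Euler characteristic is $1-b_1+b^+=0$. Its $H^0$ vanishes because $\nu\ne1$.

Its $H^2$ is dual to the space of closed self-dual forms $\Phi$ with $F^*\Phi=\nu^{-1}\Phi$. Such a form satisfies $\nabla^*\nabla\Phi=0$ by (K1). It also satisfies the refined Kato inequality $|\nabla\Phi|^2\ge\frac32|d|\Phi||^2$ [26]. Hence $|\Phi|^{1/2}$ is subharmonic where it is positive.

Define $t$ by $\kappa^{2t}=\kappa|\nu|$. By (8.1) we have $\frac12<t<1$. The function $|\Phi|^{1/2}/u^t$ is $F$-invariant, and $u^t$ is superharmonic. If $\Phi\not\equiv0$, the strong maximum principle makes this quotient a positive constant. Then $u^t$ is harmonic, so $u$ is constant, which is impossible.

Therefore $H^2=0$, and consequently $H^1=0$.

*Step 3: the contradiction.* Lower the indices of $\sigma$ to obtain a $(0,2)$-form $\varsigma$, and put $a=\delta\varsigma$. This is a $(0,1)$-form with $F^*a=\nu a$. By (K1) and (K2), $d^+a=0$. By Step 2, $a=d\phi$ for a function $\phi$ with $\phi\circ F=\nu\phi$.

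Since $a$ has type $(0,1)$, the function $\bar\phi$ is holomorphic. It descends to $\mathbf C^2-0$, extends to $\mathbf C^2$, and vanishes at the origin because $\nu\neq1$. If $\phi\not\equiv0$, the lowest order term of its Taylor series gives $|\nu|\le|\alpha|$, contrary to (8.1).

Hence $\delta\varsigma=0$, so $\bar\varsigma$ is a holomorphic 2-form. Its contraction with $\sigma$ is $|\sigma|^2$, which is thus holomorphic and real, and so constant. But $\sigma$ has zeros and is not identically zero. This is a contradiction. q.e.d.

## 9. Differential geometric consequences

A proof that every minimal surface of class VII with $b_2>0$ is a Kato surface has recently been given in the preprint [24]; see also [21]. We use it only in the following corollary.

**Corollary 9.1.** *Assume this result. Let $S$ be a compact complex surface with $b_1$ odd and $b_2>0$. Then the following are equivalent.*

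*1) Some deformation of $S$ admits an anti-self-dual hermitian structure.*

*2) Such structures exist over an open dense subset of the Kuranishi space of $S$.*

*3) $S$ is of class VII, and its minimal model is not an Inoue–Bombieri surface.*

*Proof.* Suppose that 1) holds. Then $S$ is of class VII by [6]. In the notation of Section 2, the metric $ug$ descends to the compact manifold. Its scalar curvature $6u^{-3/2}\Delta(u^{1/2})$ is non-negative and not identically zero. So the underlying manifold admits a metric of positive scalar curvature. By [1] this excludes Inoue–Bombieri surfaces and their blowing-ups, and 3) follows.

If 3) holds, the minimal model is a Hopf surface when its second Betti number is zero [22, 28], and a Kato surface otherwise. So Theorem 5.4 gives 2). Clearly 2) implies 1). q.e.d.

A minimal surface of class VII with $b_2=1$ is an Enoki surface or a half Inoue surface, by [29] and [23]. Theorems 5.2 and 5.3, with the scalar curvature argument above, therefore give an unconditional classification in this case.

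**Corollary 9.2.** *A compact complex surface with $b_1$ odd and $b_2=1$ admits an anti-self-dual hermitian structure if and only if it is either a minimal surface of class VII, or the blowing-up of a Hopf surface at a point which lies on no unstable curve.*

*Remark 9.1.* Among the surfaces with $b_2>0$ whose minimal model is a Hopf or Kato surface, two families are not decided here.

1. Surfaces whose minimal model is an intermediate Kato surface, apart from those obtained as small deformations in Theorem 5.3 and their blowing-ups.
2. Hopf surfaces blown up at infinitely near points over a single unstable curve, in such a way that $\sigma$ does not lift.

By the proof of Theorem 5.4, both families lie in the closure of the set of surfaces with a regular structure.
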